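\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Loop-erased partitioning of two communities]{Loop-erased partitioning of two communities:\\ a short proof of the phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trees of a random rooted spanning forest partition the vertices of a weighted graph. Avena, Gaudilli\`ere, Milanesi and Quattropani computed the probability that two vertices fall in different blocks on a complete graph with two communities, and found a phase diagram with six regimes. We give a short proof of these results. By Cramer's rule, each term in the path expansion of this probability is a single determinant, which one round of column operations makes block triangular. What remains is a birthday problem with an affine weight. A union bound then settles one regime, and a single application of dominated convergence settles the other five. The proof also gives the limiting constants on all critical lines, and the limit at the point where these lines meet.
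\end{abstract}

\maketitle

\section{Intro: Random forests and loop-erased partitioning}\label{intro}

Let $G$ be a finite graph with vertex set $V$ and symmetric weights $w(u,v)\ge0$. Its Random Walk (RW) is the continuous-time Markov chain with generator
$$\cL g(u)=\sum_{v\in V}w(u,v)\big(g(v)-g(u)\big).$$
The diagonal weights $w(u,u)$ do not affect $\cL$, so we are free to choose them. For a path or a forest $F$, let $w(F)$ be the product of its edge weights.

\begin{definition}[{\bf Loop-erased partitioning}]
For $q>0$, let $\Phi_q$ be the random rooted spanning forest of $G$ that equals $F$ with probability proportional to $q^{|F|}w(F)$, where $|F|$ counts the roots of $F$. The \emph{loop-erased partitioning} (LEP) is the partition of $V$ into the trees of $\Phi_q$.
\end{definition}

\subsection{Matrix-tree theorem and sampling algorithm}
Put $M=qI-\cL$, and let $M_W$ be its principal submatrix indexed by $W\subseteq V$. Let $\tau_S$ be the hitting time of $S\subseteq V$ by the RW, and let $\tau_q$ be an independent exponential time of rate $q$. We use two classical facts. Since $q>0$, neither requires $G$ to be connected.
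\begin{enumerate}
\item \emph{Matrix-tree theorem} (see \cite{C82}). For $S\subseteq V$, $\det M_{V\setminus S}$ is the sum of $q^{|F|-|S|}w(F)$ over the rooted spanning forests $F$ in which every vertex of $S$ is a root.
\item \emph{Wilson's algorithm} (\cite{W96}, see also \cite{AG}). Take the vertices in any order. From each vertex not yet covered, run the RW until it hits the covered set or an independent copy of $\tau_q$ rings, and add the loop-erased trajectory to the forest. In the second case, declare its endpoint a root. The result has the law of $\Phi_q$.
\end{enumerate}

\subsection{Two-point correlations}
\begin{definition}[{\bf LEP-potential}]
For distinct $x,y\in V$, the \emph{LEP-potential} $U_q(x,y)$ is the probability that $x$ and $y$ lie in different trees of $\Phi_q$.
\end{definition}

Let $\Gamma$ be the path in $\Phi_q$ from $x$ to its root. Deleting the edges of $\gamma$ maps the forests with $\Gamma=\gamma$ bijectively onto those in which every vertex of $\gamma$ is a root. So (1) gives Marchal's formula \cite{M00}, $\P(\Gamma=\gamma)=q\,w(\gamma)\det M_{V\setminus\gamma}/\det M$. Running (2) first from $x$ and then from $y$, we get
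\begin{equation}\label{paths}
U_q(x,y)=\sum_\gamma q\,w(\gamma)\,\frac{\det M_{V\setminus\gamma}}{\det M}\;\P_y(\tau_q<\tau_\gamma),
\end{equation}
where $\gamma$ ranges over the self-avoiding paths that start at $x$ and miss $y$.

\subsection{Related literature}
The three theorems below are due to Avena, Gaudilli\`ere, Milanesi and Quattropani \cite{AGMQ}, apart from the simplified form of Theorem~\ref{exact} and the values of the limits in Theorem~\ref{phase}(c) and (e). We take from that paper the starting point \eqref{paths}, and the idea of expressing the answer through a geometric time and the local time of a two-state chain.

The proof in \cite{AGMQ} treats the factors in \eqref{paths} separately. It finds the spectrum of $M_{V\setminus\gamma}$, solves an absorbing chain with four states, and counts paths by their number of crossings. It then analyzes the regimes one at a time, using the complete graph as an input and cutting the sums at scales that depend on the regime. We instead compute the \emph{product} of the determinant and the hitting probability, which is simpler than either factor. This removes all of those steps, and the complete graph becomes a special case. Our numbering and comparisons refer to the arXiv version of \cite{AGMQ}. We have not made a comparison with the journal version or with the account in \cite[Sect.~4.3]{Mi20}.

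That such a product is a single determinant is in the spirit of the all-minors matrix-tree theorem \cite{C82}. The link between random trees and the birthday problem is classical, see \cite{CP00}. On the homogeneous complete graph, Le Jan \cite{LJ} uses determinants and Riemann sums to find the limiting partition of any finite set of vertices, which includes the limit in Theorem~\ref{complete}. The local limit of the forest on that graph is found in \cite{DEM}. For the potential on other graphs, see \cite{ADK} for monotonicity and sparse geometries, and \cite{Mo26} for general bounds.

\subsection{Paper overview}
Section~\ref{results} states the results, the main one being the phase diagram in Theorem~\ref{phase}. Section~\ref{proofs} contains the proofs for two communities, and Section~\ref{proofcomplete} deduces the complete graph case. No result of \cite{AGMQ} is used. We do not revisit its statements on block sizes or on the RW-potential.

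\subsection{Basic notation}
We write $I$ for an identity matrix, $J$ for a square matrix of ones and $\ind$ for a column of ones. Limits are taken as $N\to\infty$. For integers $m\ge0$ and reals $z\ge0$, set
$$b(m):=\prod_{i=0}^{m-1}\Big(1-\frac iN\Big),\qquad
\Psi(z):=\int_0^\infty z\,e^{-zt-t^2/2}\,dt=\sqrt{2\pi}\,z\,e^{z^2/2}\,\P(Z>z),$$
where $Z$ is a standard Gaussian, and set $\Psi(\infty):=1$. Thus $b(m)$ is the probability that $m$ independent uniform draws from $N$ objects are distinct. Also $\Psi(0)=0$, and $0<\Psi(z)<1$ for $0<z<\infty$.

\section{Results: the potential on mean-field models}\label{results}

We begin with the graph that has no community structure.

\begin{theorem}[{\bf Complete graph}]\label{complete}
On the complete graph with $N\ge2$ vertices and constant weight $w>0$, for $x\ne y$,
\begin{equation}\label{completeformula}
U_q(x,y)=\sum_{n=1}^{N-1}\frac{q}{q+Nw}\Big(\frac{Nw}{q+Nw}\Big)^{n-1}\prod_{i=2}^{n}\Big(1-\frac iN\Big).
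\end{equation}
If $q/(w\sqrt N)\to z\in[0,\infty]$, then $U_q(x,y)\to\Psi(z)$.
\end{theorem}

The graph $\cK_{2N}(w_1,w_2)$ consists of two communities of $N$ vertices each. Pairs in the same community have weight $w_1>0$, and all other pairs have weight $w_2\ge0$. We write $U^{(N)}_q(in)$ for $U_q(x,y)$ when $x$ and $y$ share a community, and $U^{(N)}_q(out)$ when they do not. Set
\begin{equation}\label{constants}
D:=q+N(w_1+w_2),\qquad \xi:=\frac qD,\qquad r:=\frac{w_2}{w_1+w_2},\qquad c:=\frac{w_1-w_2}{q+2Nw_2}.
\end{equation}

\begin{theorem}[{\bf Exact formula for two communities}]\label{exact}
Let $\star\in\{in,out\}$. Let $(\tilde X_i)_{i\ge0}$ be the Markov chain on $\{0,1\}$ that changes state with probability $r$ at each step, started at $0$ if $\star=in$ and at $1$ if $\star=out$. Put $\ell_n:=\sum_{i<n}\tilde X_i$. Let $T$ be independent of $\tilde X$, with $\P(T=n)=\xi(1-\xi)^{n-1}$ for $n\ge1$. Then
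\begin{equation}\label{formula}
U^{(N)}_q(\star)=\E\big[f_\star(T,\ell_T)\,(1+c\,\ell_T)\big],\qquad f_\star(n,k):=\eta_\star\, b(k)\,b(n+1-k),
\end{equation}
where $\eta_{in}:=N/(N-1)$ and $\eta_{out}:=1$.
\end{theorem}

\begin{remark}[{\bf Comparison with the original formula}]
The formula derived in \cite[Sect.~4.1]{AGMQ} has a product $\theta P^\dagger$ in place of $1+ck$, where $k$ is the value of $\ell_n$. After expansion, the two factors given there read
$$\theta=\frac{Q}{q(q+2Nw_2)},\qquad P^\dagger=\frac{q\,\big(q+2Nw_2+k(w_1-w_2)\big)}{Q},$$
with the same $Q=q^2+(nw_1+2Nw_2)q+(w_1+w_2)\big[nNw_2+k(n-k)(w_1-w_2)\big]$. Hence $\theta P^\dagger=1+ck$, and the two formulas agree. The statement of \cite[Theorem~2]{AGMQ} differs from the formula derived in its proof by some misprints, such as $Nw_2$ for $2Nw_2$.
\end{remark}

We now come to the main theorem. It is \cite[Theorem~3]{AGMQ}, with all constants identified.

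\begin{theorem}[{\bf Phase diagram for two communities}]\label{phase}
Let $w_1=1$, $w_2=N^{-\beta}$ and $q=N^\alpha$, with $\alpha\in\R$ and $\beta>0$. Then $U^{(N)}_q(in)$ and $U^{(N)}_q(out)$ converge, with the following limits:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{cl|cc}
&\text{regime}&\lim U^{(N)}_q(in)&\lim U^{(N)}_q(out)\\ \hline
\mathbf{(a)}&1-\beta<\alpha=\frac12&\Psi(1)&1\\
\mathbf{(b)}&1-\beta<\alpha<\frac12&0&1\\
\mathbf{(c)}&\alpha=1-\beta<\frac12&0&1/3\\
\mathbf{(d)}&\alpha<\min\{\frac12,1-\beta\}&0&0\\
\mathbf{(e)}&\alpha=\frac12<1-\beta&\Psi(\sqrt2)&\Psi(\sqrt2)\\
\mathbf{(f)}&\alpha>\frac12&1&1
\end{array}
$$
In particular, the critical values $\Psi(1)\approx0.656$, $1/3$ and $\Psi(\sqrt2)\approx0.758$ all lie in $(0,1)$.
\end{theorem}

The whole table is read off from the next statement.

\begin{proposition}[{\bf Scaling limit}]\label{scaling}
Let $w_1=1$, and let $q$ and $w_2$ depend on $N$, with $w_2\to0$.
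\begin{itemize}
\item[(i)] If $q/\sqrt N\to\infty$, then $U^{(N)}_q(\star)\to1$.
\item[(ii)] Suppose that
$$\frac q{\sqrt N}\to z\in[0,\infty),\qquad \frac{q}{q+2Nw_2}\to\delta,\qquad w_2\sqrt N\to\kappa\in[0,\infty].$$
For $\kappa<\infty$, let $L_t$ be the time spent at $1$ during $[0,t]$ by a continuous-time chain on $\{0,1\}$ that starts at $\tilde X_0$ and changes state at rate $\kappa$. For $\kappa=\infty$, let $L_t:=t/2$. Then
\begin{equation}\label{limit}
U^{(N)}_q(\star)\longrightarrow\int_0^\infty e^{-zt}\;\E\Big[(z+\delta L_t)\,e^{-\frac12\left(L_t^2+(t-L_t)^2\right)}\Big]\,dt .
\end{equation}
\end{itemize}
\end{proposition}

\begin{remark}[{\bf The remaining parameters}]
The point $\alpha=\beta=\frac12$ belongs to none of the six regimes. The limit there is \eqref{limit} with $z=\kappa=1$ and $\delta=\frac13$. For $\beta=0$ the graph is homogeneous, and Theorem~\ref{complete} gives the limits $0$, $\Psi(1/\sqrt2)$ and $1$ for $\alpha<\frac12$, $\alpha=\frac12$ and $\alpha>\frac12$ respectively.

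The table does not extend to $\beta<0$, contrary to \cite[Remark~2]{AGMQ}. There $c\le0$, so \eqref{formula} and the bound \eqref{domination} below give $U^{(N)}_q(\star)=O(\xi\sqrt N)=O(N^{\alpha+\beta-1/2})$. Thus (f) fails for $\frac12<\alpha<\frac12-\beta$.
\end{remark}

\section{Proofs for mean-field communities}\label{proofs}

\subsection{Proof of Theorem~\ref{exact}}
Choose the diagonal weights $w(u,u)=w_1$. Then
$$M(u,v)=D\,\ind_{\{u=v\}}-w(u,v),$$
and the row $w(u,\cdot)$ depends only on the community of $u$. Call a vertex \emph{foreign} if it is not in the community of $y$.

\begin{lemma}[{\bf One determinant}]\label{det}
If $S\subseteq V\setminus\{y\}$ has $n$ vertices, $k$ of them foreign, then
$$\frac{\det M_{V\setminus S}}{\det M}\;\P_y(\tau_q<\tau_S)=\frac{1+ck}{D^n}.$$
\end{lemma}

\begin{proof}
Let $W=V\setminus S$. By conditioning on the first jump, the function $h(u)=\P_u(\tau_q<\tau_S)$, $u\in W$, solves $M_Wh=q\ind$. Cramer's rule gives $h(y)\det M_W=q\det M'$, where $M'$ is $M_W$ with column $y$ replaced by $\ind$.

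For each $v\ne y$, add $w(y,v)$ times this column to column $v$. The entry $(u,v)$ becomes
$$D\,\ind_{\{u=v\}}-w(u,v)+w(y,v),$$
and the last two terms cancel unless $u$ is foreign. List $y$ first, then the other vertices of $W$ in its community, then the $N-k$ foreign vertices of $W$. In this order,
$$\det M'=\det\begin{pmatrix}1&0&0\\ \ind&DI&0\\ \ind&*&DI-(w_1-w_2)J\end{pmatrix}
=D^{|W|-2}\big(D-(N-k)(w_1-w_2)\big).$$
Here we used that $DI-sJ$, of size $m\ge0$, has determinant $D^{m-1}(D-ms)$. By \eqref{constants}, we obtain
$$h(y)\det M_W=q\,D^{2N-n-2}\,(q+2Nw_2)(1+ck).$$
For $S=\emptyset$ we have $h\equiv1$, so the same identity gives $\det M=q\,D^{2N-2}(q+2Nw_2)$. Divide the two.
\end{proof}

Let $Y_0=x,Y_1,\dots$ be the discrete-time chain with transition probabilities $w(u,v)/(D-q)$, loops included, independent of $T$. For a path $\gamma$ from $x$ with $n$ vertices,
$$\P\big(T=n,\ (Y_0,\dots,Y_{n-1})=\gamma\big)=\frac qD\Big(\frac{D-q}{D}\Big)^{n-1}\frac{w(\gamma)}{(D-q)^{n-1}}=\frac{q\,w(\gamma)}{D^n}.$$
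The indicators $\tilde X_i:=\ind_{\{Y_i\text{ is foreign}\}}$ form the two-state chain of the statement. So \eqref{paths} and Lemma~\ref{det} give
\begin{equation}\label{birthday}
U^{(N)}_q(\star)=\E\big[(1+c\,\ell_T)\,\ind_A\big],\qquad A:=\{y,Y_0,\dots,Y_{T-1}\text{ are distinct}\}.
\end{equation}

It remains to condition on $T=n$ and on $\tilde X$, say with $\ell_n=k$. Then $Y_1,\dots,Y_{n-1}$ are independent and uniform in prescribed communities, and the list $y,Y_0,\dots,Y_{n-1}$ has $k$ foreign entries and $n+1-k$ others. If its first two entries were also drawn uniformly from their communities, all entries would be distinct with probability $b(k)b(n+1-k)$. By symmetry, fixing these two entries to be $y$ and $x$ has the same effect as conditioning them to differ, an event of probability $1/\eta_\star$. Hence $A$ has conditional probability $f_\star(n,k)$, which proves \eqref{formula}.\qed

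\subsection{Proof of Proposition~\ref{scaling}}
We take $N\ge2$ large enough that $w_2\le1$. Then $c\ge0$ and $r\le\frac12$.

\subsubsection*{Proof of (i)}
Given $T$, the list in \eqref{birthday} contains at most $T^2$ pairs, and each pair coincides with probability at most $1/N$. Since $c\ge0$ and $1/\xi\le1+2N/q$,
$$1-U^{(N)}_q(\star)\le\P(A^c)\le\frac{\E[T^2]}N\le\frac2{N\xi^2}\le2\Big(\frac1{\sqrt N}+\frac{2\sqrt N}q\Big)^2\longrightarrow0 .$$

\subsubsection*{Proof of (ii)}
Writing the sum over the values of $T$ in \eqref{formula} as an integral, with $n=\lceil t\sqrt N\rceil$, we have
\begin{equation}\label{integral}
U^{(N)}_q(\star)=\int_0^\infty(1-\xi)^{n-1}\;\E\Big[\Big(\xi\sqrt N+N\xi c\,\frac{\ell_n}{\sqrt N}\Big)f_\star(n,\ell_n)\Big]\,dt .
\end{equation}
Since $D/N\to1$,
$$\xi\sqrt N\to z,\qquad N\xi c=\frac{N(1-w_2)}{D}\cdot\frac q{q+2Nw_2}\to\delta,\qquad r\sqrt N\to\kappa .$$

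To dominate the integrand, use $b(m)\le e^{-m(m-1)/(2N)}$ and $k^2+(n+1-k)^2\ge(n+1)^2/2$. They give
\begin{equation}\label{domination}
f_\star(n,k)\le2e^{-(n^2-1)/(4N)}\le3e^{-n^2/(4N)}\qquad(0\le k\le n).
\end{equation}
As $\ell_n/\sqrt N\le t+1$, the integrand in \eqref{integral} is at most a constant times $(1+t)e^{-t^2/4}$.

Now fix $t>0$. We have $(1-\xi)^{n-1}\to e^{-zt}$. Since $\log b(m)=-m^2/(2N)+o(1)$ uniformly in $m\le n+1$, we also have
$$f_\star(n,k)=e^{-(k^2+(n-k)^2)/(2N)}+o(1)\qquad\text{uniformly in }0\le k\le n.$$
Finally, $\ell_n/\sqrt N\to L_t$ in law, for the following reasons.
\begin{itemize}
\item If $\kappa=0$, then $\tilde X$ changes state before time $n$ with probability at most $nr\to0$.
\item If $0<\kappa<\infty$, the holding times of $\tilde X$ are independent geometric variables of parameter $r$. Divided by $\sqrt N$, they converge in law to independent exponential variables of rate $\kappa$. The occupation time up to a finite horizon depends continuously on the holding times and on the horizon.
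\item If $\kappa=\infty$, the signs $\sigma_i=2\tilde X_i-1$ satisfy $\E[\sigma_i\sigma_j]=(1-2r)^{|i-j|}$. Hence
$$\E\big[(2\ell_n-n)^2\big]\le n\sum_{j\in\mathbb Z}(1-2r)^{|j|}\le\frac nr=o(N).$$
\end{itemize}
Since $\ell_n/\sqrt N$ is bounded, the integrand in \eqref{integral} converges to the one in \eqref{limit}. Dominated convergence concludes the proof.\qed

\subsection{Proof of Theorem~\ref{phase}}
Regime (f) is Proposition~\ref{scaling}(i). For $\alpha\le\frac12$, part (ii) applies with
$$z=\begin{cases}1&\text{if }\alpha=\frac12,\\0&\text{if }\alpha<\frac12,\end{cases}\qquad
\delta=\begin{cases}1&\text{if }\alpha>1-\beta,\\ \frac13&\text{if }\alpha=1-\beta,\\0&\text{if }\alpha<1-\beta,\end{cases}\qquad
\kappa=\begin{cases}0&\text{if }\beta>\frac12,\\1&\text{if }\beta=\frac12,\\ \infty&\text{if }\beta<\frac12.\end{cases}$$

\noindent{\bf Regimes (a), (b), (c).} Here $\beta>\frac12$, so $\kappa=0$. Thus $L_t=0$ for $\star=in$, and $L_t=t$ for $\star=out$. Since $\int_0^\infty(z+t)e^{-zt-t^2/2}\,dt=1$, the limit \eqref{limit} becomes
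$$U^{(N)}_q(in)\to\Psi(z),\qquad U^{(N)}_q(out)\to\Psi(z)+\delta\big(1-\Psi(z)\big).$$
The three regimes correspond to $(z,\delta)=(1,1)$, $(0,1)$ and $(0,\frac13)$.

\smallskip
\noindent{\bf Regime (d).} Here $z=\delta=0$, so the integral in \eqref{limit} vanishes.

\smallskip
\noindent{\bf Regime (e).} Here $z=1$, $\delta=0$ and $L_t=t/2$, so both limits equal $\int_0^\infty e^{-t-t^2/4}\,dt=\Psi(\sqrt2)$.\qed

\section{Proof of Theorem~\ref{complete}: the complete graph}\label{proofcomplete}

On $\cK_{2N}(w,0)$, the forest $\Phi_q$ is a pair of independent forests on two copies of the complete graph. The potential we want is therefore $U^{(N)}_q(in)$ with $w_1=w$ and $w_2=0$. In this case $\ell_n\equiv0$ and $f_{in}(n,0)=\prod_{i=2}^n(1-i/N)$, which vanishes for $n\ge N$. So \eqref{formula} reduces to \eqref{completeformula}.

This expression depends on $q$ and $w$ only through $q/w$, so we may take $w=1$. The limit then follows from Proposition~\ref{scaling}(i) if $z=\infty$, and from \eqref{limit} with $L_t=0$ otherwise.\qed

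\end{document}
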